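\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\e}{\mathrm{e}}
\DeclareMathOperator{\supp}{supp}

\title[Frame sets for unimodal windows]{A short proof of the frame set theorem for generalized $B$-splines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Atindehou, Kouagou and Okoudjou found a family of regions of lattice parameters on which every generalized $B$-spline generates a Gabor frame having exactly one dual window supported in a prescribed interval. We give a short proof of their theorem. Their computation of determinants is replaced by a look at the first and last nonzero entries of a null vector. The argument uses neither the symmetry of the window nor the condition on its second differences, and so applies to all continuous, strictly unimodal windows that peak at the midpoint of their support.
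\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

The \emph{Gabor system} with window $g\in L^2(\R)$ and parameters $a,b>0$ is
$$
\cG(g,a,b)=\left\{M_{\ell b}T_{ka}g=\e^{2\pi i\ell b\cdot}g(\cdot-ka):\ \ell,k\in\Z\right\}.
$$
It is called a \emph{frame} when, for some $A,B>0$,
$$
A\|f\|_2^2\leq\sum_{\ell,k\in\Z}|\ip{f}{M_{\ell b}T_{ka}g}|^2\leq B\|f\|_2^2,\qquad f\in L^2(\R),
$$
and a \emph{Bessel sequence} when the upper estimate holds. A \emph{dual window} is a function $h\in L^2(\R)$ such that $\cG(h,a,b)$ is a Bessel sequence and
\begin{equation}\label{eq:expansion}
f=\sum_{\ell,k\in\Z}\ip{f}{M_{\ell b}T_{ka}h}M_{\ell b}T_{ka}g,\qquad f\in L^2(\R).
\end{equation}
Background can be found in the books \cite{Chr, Gro}.

The pairs $(a,b)$ that give a frame form the \emph{frame set} $\cF(g)$. This set has been determined for few windows, among them the totally positive functions \cite{GS, DGLST} and the indicator functions of intervals \cite{DS}. For the $B$-splines of order $N\geq2$ the picture is incomplete. Regions contained in the frame set were found in \cite{AFKO, AKO, CKK15, CKK16, LN}, obstructions in \cite{Lem, LN}, and the hyperbolas $ab=1/q$ are treated for $N=2$ in \cite{SF}.

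Several of the positive results hold for the class $V_{N,a}$ of Christensen, Kim and Kim \cite{CKK16}, whose members are called \emph{generalized $B$-splines} in \cite{AKO}. These are the continuous functions $g:\R\to\R$ with $\supp g=[-\frac N2,\frac N2]$ such that
\begin{enumerate}
\item[(A1)] $g$ is even;
\item[(A2)] $g$ increases strictly on $[-\frac N2,0]$;
\item[(A3)] $g(x)-2g(x-a)+g(x-2a)\geq0$ on $[-\frac N2,\frac{3a-N}{4}]$ when $a<\frac N3$, and on $[-\frac N2,0]\cup\{\frac{3a-N}{4}\}$ when $a\geq\frac N3$.
\end{enumerate}
For an integer $m\geq1$, consider the parameters $0<a<N$ and
\begin{equation}\label{eq:band}
\frac{2(m-1)}{N+(2m-3)a}<b\leq\frac{2m}{N+(2m-1)a}.
\end{equation}
The frame property for $g\in V_{N,a}$, along with the existence of a unique dual window supported in $[-\frac{2m-1}{2}a,\frac{2m-1}{2}a]$, is due to Lemvig and Nielsen \cite{LN} for $m=1$, and to Christensen, Kim and Kim \cite{CKK16} for $m=2$. The main theorem of Atindehou, Kouagou and Okoudjou \cite[Theorem 1]{AKO} gives the same conclusion for $N\geq2$, $m\geq3$ and $(a,b)$ in
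$$
T_m=\left\{(a,b):\ \tfrac{N(m-2)}{2m-3}<a<\tfrac N2,\ \ b<\tfrac2N,\ \text{ and \eqref{eq:band} holds}\right\}.
$$

\subsection{Our contributions}
We give a short proof of this last theorem, under weaker hypotheses. For $N>0$, let $U_N$ be the set of continuous functions $g:\R\to\R$ that vanish for $|x|\geq\frac N2$, increase strictly on $[-\frac N2,0]$, and decrease strictly on $[0,\frac N2]$. Such a function is positive on $(-\frac N2,\frac N2)$.

\begin{thm}\label{th:main}
Let $g\in U_N$, $0<a<N$ and $0<b\leq\frac2N$, and let $m\geq1$ be an integer satisfying \eqref{eq:band}. Then $\cG(g,a,b)$ is a frame for $L^2(\R)$, and exactly one of its dual windows $h\in L^2(\R)$ satisfies $\supp h\subseteq[-\frac{2m-1}{2}a,\frac{2m-1}{2}a]$.
\end{thm}

Conditions (A1) and (A2) give $V_{N,a}\subset U_N$, and every $(a,b)\in T_m$ meets the hypotheses on the parameters. Thus Theorem~\ref{th:main} contains \cite[Theorem 1]{AKO}. Letting $m$ vary, we also obtain the following extension of \cite[Corollary 1]{AKO}.

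\begin{cor}\label{cor:main}
For every $g\in U_N$, the frame set $\cF(g)$ contains
$$
S=\left\{(a,b):\ 0<a<N,\ \ 0<b\leq\tfrac2N,\ \ ab<1\right\}.
$$
\end{cor}

\begin{rem}
The reduction to a square matrix $G_m(x)$, and the construction of $h$ from its inverse, are taken from \cite{CKK16, AKO}. The difficulty is to show that $G_m(x)$ is invertible. In \cite{AKO} this takes five lemmas and two corollaries, which locate the zero entries, subdivide the range of $x$, and compute the determinant on each piece by induction on $m$. A similar scheme is followed in \cite{AFKO}. Our contribution is Lemma~\ref{lem:key}, which replaces that analysis and needs no determinant, induction or division into cases.

Its last step, diagonal dominance in a $2\times2$ block, appears in \cite[Lemma 3]{AKO}, where it is derived from evenness and monotonicity. We meet only a block whose two diagonal entries are taken on opposite sides of the peak of $g$, and there monotonicity suffices. That a nonzero diagonal should force invertibility is familiar from the Schoenberg--Whitney theorem on spline interpolation \cite{SW}, and related square matrices with nonzero diagonal are used by Belov and Kulikov \cite{BK} for generic windows and irrational $ab$. None of these results is needed below.
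\end{rem}

\section{The region $S$ and the frame set of functions in $U_N$}\label{sec2}

We rely on two standard facts. The first is a case of \cite[Proposition 6.2.2]{Gro}. The second is the duality criterion of Ron and Shen \cite{RS} and Janssen \cite{Jan}, written for a real window; see also \cite{Chr}.

\begin{prop}\label{prop:standard}
Let $a,b>0$.
\begin{enumerate}
\item[(a)] If $g$ is bounded, measurable and compactly supported, then $\cG(g,a,b)$ is a Bessel sequence.
\item[(b)] Let $\cG(g,a,b)$ and $\cG(h,a,b)$ be Bessel sequences, with $g$ real-valued. Then \eqref{eq:expansion} holds if and only if
\begin{equation}\label{eq:dual}
\sum_{k\in\Z}g(x-\ell/b+ka)\,h(x+ka)=b\,\delta_{\ell,0}
\end{equation}
for all $\ell\in\Z$ and a.e.\ $x\in[-\frac a2,\frac a2]$. In that case both systems are frames.
\end{enumerate}
\end{prop}

Assume from now on the hypotheses of Theorem~\ref{th:main}, and put $d=\frac1b-a$. Clearing denominators turns \eqref{eq:band} into
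\begin{equation}\label{eq:d}
(m-1)d+\frac a2<\frac N2\leq md+\frac a2.
\end{equation}
In particular, $d>0$.

Suppose that $h$ is supported in $[-\frac{2m-1}{2}a,\frac{2m-1}{2}a]$ and that $|x|<\frac a2$. Only the terms with $|k|\leq m-1$ contribute to \eqref{eq:dual}. For these $k$ and for $|\ell|\geq m$, the right half of \eqref{eq:d} gives
$$
|x-\ell/b+ka|\geq\frac mb-(m-1)a-\frac a2=md+\frac a2\geq\frac N2,
$$
so both sides of \eqref{eq:dual} vanish. For such $h$, therefore, \eqref{eq:dual} is equivalent to the square system
\begin{equation}\label{eq:matrix}
G_m(x)\,\big(h(x+ka)\big)_{|k|\leq m-1}=b\,e_0\qquad\text{for a.e. }x\in[-\tfrac a2,\tfrac a2],
\end{equation}
where $e_0=(\delta_{\ell,0})_{|\ell|\leq m-1}$ and
$$
G_m(x)=\big[g(x-\ell/b+ka)\big]_{|\ell|,|k|\leq m-1}.
$$

\begin{lemma}\label{lem:key}
The matrix $G_m(x)$ is invertible for every $x\in[-\frac a2,\frac a2]$.
\end{lemma}

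\begin{proof}
The numbers $t_j=x-jd$, $j\in\Z$, decrease strictly with $j$, and the $(\ell,k)$ entry of $G_m(x)$ is $g(t_\ell+(k-\ell)a)$. By the left half of \eqref{eq:d}, $|t_\ell|<\frac N2$ for $|\ell|\leq m-1$. Hence the diagonal entries $g(t_\ell)$ are positive.

Suppose that $G_m(x)v=0$ with $v\neq0$, and let $v_p$ and $v_q$ be the first and the last nonzero entries of $v$. Rows $p$ and $q$ read
\begin{equation}\label{eq:rows}
\begin{aligned}
g(t_p)\,v_p&=-\sum_{j=1}^{q-p}g(t_p+ja)\,v_{p+j},\\
g(t_q)\,v_q&=-\sum_{j=1}^{q-p}g(t_q-ja)\,v_{q-j}.
\end{aligned}
\end{equation}
The left sides are nonzero, so each sum has a nonzero term. This forces $p<q$, $t_p+a<\frac N2$ and $t_q-a>-\frac N2$. Since $\frac N2\leq\frac1b$, we get
$$
t_{p+1}=t_p+a-\frac1b<0<t_q-a+\frac1b=t_{q-1}.
$$
It follows that $q-1<p+1$. Therefore $q=p+1$, and the last display says that $t_q<0<t_p$. The monotonicity of $g$ on each side of the origin now yields
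$$
0\leq g(t_p+a)<g(t_p)\qquad\text{and}\qquad 0\leq g(t_q-a)<g(t_q).
$$
Each sum in \eqref{eq:rows} consists of a single term, so the first equation gives $|v_p|<|v_q|$ and the second gives $|v_q|<|v_p|$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Lemma~\ref{lem:key} and the continuity of $g$, the vector $w(x)=b\,G_m(x)^{-1}e_0$ is a continuous, hence bounded, function of $x\in[-\frac a2,\frac a2]$. Set
$$
h(x+ka)=w_k(x),\qquad x\in[-\tfrac a2,\tfrac a2),\quad |k|\leq m-1,
$$
and $h=0$ elsewhere. Then $h$ is bounded, piecewise continuous and supported in $[-\frac{2m-1}{2}a,\frac{2m-1}{2}a]$, and it solves \eqref{eq:matrix}. By Proposition~\ref{prop:standard}, $\cG(g,a,b)$ is a frame and $h$ is a dual window. Any dual window supported in the same interval also solves \eqref{eq:matrix}, and so equals $h$ almost everywhere by Lemma~\ref{lem:key}.
\end{proof}

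\begin{proof}[Proof of Corollary~\ref{cor:main}]
For $(a,b)\in S$, both $d$ and $N-a$ are positive. The integer $m=\lceil\frac{N-a}{2d}\rceil\geq1$ satisfies \eqref{eq:d}, that is, \eqref{eq:band}, and Theorem~\ref{th:main} applies.
\end{proof}

We close with three complements.

\begin{rem}
Uniqueness persists if the Bessel property is left out of the definition of a dual window. Indeed, let $h\in L^2(\R)$ have compact support and satisfy \eqref{eq:expansion}, even just weakly. Take $n\in\Z$ and an interval $J$ of length $|J|<1/b$. Then
\begin{align*}
\delta_{n,0}|J|=\ip{\chi_J}{\chi_{J-n/b}}
&=\sum_{k,\ell\in\Z}\ip{\chi_J}{M_{\ell b}T_{ka}h}\ip{M_{\ell b}T_{ka}g}{\chi_{J-n/b}}\\
&=\frac1b\int_J\sum_{k\in\Z}g(x-n/b-ka)\,\overline{h(x-ka)}\,dx.
\end{align*}
Here only finitely many $k$ contribute, and the sum over $\ell$ is evaluated by Parseval's identity on an interval of length $1/b$ containing $J$. As $J$ is arbitrary and $g$ is real, \eqref{eq:dual} follows, and this is all that the uniqueness argument requires.
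\end{rem}

\begin{rem}
The jump of $h$ at $\frac a2$, noted in \cite[Remark 4]{AKO}, can be seen from the same two rows. Let $w_p(x)$ and $w_q(x)$ be the first and the last nonzero entries of $w(x)$. The proof of Lemma~\ref{lem:key} shows that the entries $p$ and $q$ of $G_m(x)w(x)=b\,e_0$ cannot both vanish. Hence $p=0$ or $q=0$, and $w_0(x)\neq0$. If $q\geq1$, then row $q$ alone gives $0<t_{q-1}\leq t_0=x$. So $q\leq0$ whenever $x\leq0$, and $h$ vanishes on $[\frac a2,a]$, whereas its left limit at $\frac a2$ is $w_0(\frac a2)\neq0$.
\end{rem}

\begin{rem}
The hypothesis $b\leq\frac2N$ was used once, and it cannot be removed from Lemma~\ref{lem:key}. An example in \cite[Section 2]{CKK16} has $N=5$, $a=1$, $b=\frac37$, so that $m=2$, and an even window with $g(0)=12$, $g(1)=10$, $g(\frac43)=5$, $g(\frac73)=3$. This window may be chosen in $U_5$, and
$$
G_2(0)=\begin{pmatrix}5&3&0\\10&12&10\\0&3&5\end{pmatrix}
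$$
annihilates the vector $(3,-5,3)^{T}$.
\end{rem}

\end{document}
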